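\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\core}{\heartsuit}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\fold}{fold}

\title[The volume and the dimension of the heart]{The volume and the dimension of the heart of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

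\begin{document}

\begin{abstract}
The heart of a convex body is the region to which Alexandrov's reflection principle confines its hot spot. Brasco and Magnanini asked how large a fraction of the volume it can occupy. We solve this problem in every dimension $N\ge3$: the supremum is $1$ and is not attained. Our examples also show that Lassak's folding measure of symmetry has infimum $0$ in these dimensions. In the plane, where the sharp constant remains open, we show that the fraction is at most $3/4$. Finally, we prove a conjecture of Brasco and Magnanini: the codimension of the heart equals the number of independent mirror symmetries of the body.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\RN$, $N\ge2$, be a convex body, that is, a compact convex set with interior points. Heat it uniformly and let it cool through its boundary, which is held at temperature zero. At each positive time the temperature is log-concave \cite{BL} and has a single maximum point, the \emph{hot spot}. The method of moving planes restricts the position of this point in purely geometric terms.

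For $\om\in\Sph$ and $\la\in\mathbb{R}$, consider the cap and the reflection
\[
K_{\la,\om}=\{x\in K: x\cdot\om>\la\},\qquad T_{\la,\om}\,x=x-2(x\cdot\om-\la)\,\om .
\]
We say that the cap \emph{folds} if $T_{\la,\om}(K_{\la,\om})\subseteq K$. The least $\la$ for which this happens is the \emph{maximal folding function} $\cR_K(\om)$. Removing all the caps that fold leaves the \emph{heart} of $K$,
\[
\core(K)=\{x\in K: x\cdot\om\le\cR_K(\om)\ \text{ for all }\om\in\Sph\}.
\]
This set was introduced by Brasco, Magnanini and Salani \cite{BMS}, who proved that it contains the hot spot at all times, and independently by O'Hara \cite{OH}, who called it the minimal unfolded region. It also contains the maximum point of the first Dirichlet eigenfunction, the center of mass, the circumcenter and the centers defined by many radial potentials \cite{BM,BMS,OH}.

The value of these statements depends on the size of $\core(K)$. Brasco and Magnanini \cite[Section 4]{BM} therefore posed the problem of maximizing its relative volume, that is, of finding
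\begin{equation}\label{problem}
\gamma_N=\sup\left\{\frac{|\core(K)|}{|K|}: K\subset\RN\text{ is a convex body}\right\}
\end{equation}
and deciding whether an optimal body exists. They treated the class of triangles, where the supremum is $3/8$ and is not attained.

The same question for a single cap belongs to the theory of measures of symmetry. Let $\fold(K)$ be twice the largest relative volume of a cap of $K$ that folds, and let $\varphi(N)$ be its infimum over all convex bodies in $\RN$. Lassak \cite{La} introduced this measure and proved that $\varphi(2)\ge1/4$. Goenka, Moore, Sun and White \cite{GMSW} formulated the problem of finding $\varphi(N)$ in every dimension and showed that $3/8\le\varphi(2)\le(\sqrt5-1)/2$. To our knowledge, neither $\gamma_N$ nor $\varphi(N)$ has been determined for any $N$.

We shall see that the planar picture is misleading. If $N\ge3$, then for every $\eta\in(0,1)$ there is a body $K=-K$ such that
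\begin{equation}\label{inclusion}
(1-\eta)K\subseteq\core(K)
\end{equation}
(Theorem \ref{th:main}). It can be chosen to be an explicit polytope, or to be smooth with positive curvature. Consequently
\begin{equation}\label{values}
\gamma_N=1\quad\text{and}\quad\varphi(N)=0\qquad\text{for every }N\ge3 .
\end{equation}
By Proposition \ref{pr:ecc}, there is no optimal body in \eqref{problem}.

The example is a perturbed box whose sides have very different lengths. The difference of scales leaves room for deep folds only in directions close to those of the edges. We rule these out by replacing each of the $N$ segments that generate the box with a thin triangular antiprism. Two features of the construction have planar precedents: collapsing bodies give the best known examples in \cite{BM,GMSW}, and \cite[Example 4.1]{BM} shows that small bumps on the sides of a rectangle can destroy its folds. The antiprisms, however, need a third dimension.

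Indeed, in Section \ref{sec:upper} we prove that $\gamma_2\le3/4$, and that along collapsing sequences of planar bodies the ratio in \eqref{problem} is asymptotically at most $1/2$. We do not determine $\gamma_2$.

The opposite situation, in which the heart has no volume, is caused by symmetry. Every hyperplane of symmetry of $K$ contains $\core(K)$. Conversely, it is proved in \cite[Theorem 2.4]{BM} that there is at least one such hyperplane when $\core(K)$ has empty interior, and it is conjectured in \cite[Remark 2.5]{BM} that there are $m$ independent ones when $\core(K)$ has codimension $m$. In Section \ref{sec:dim} we prove this conjecture for all $N$ and $m$, in the form
\begin{equation}\label{affine}
\aff\core(K)=\bigcap\,\{\pi:\pi\text{ is a hyperplane of symmetry of }K\}.
\end{equation}
Here $\aff$ denotes the affine hull, and an empty intersection means $\RN$.

\section{Convex bodies with a large heart}

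We write $e_1,\dots,e_N$ for the standard basis and $Q=[-1,1]^N$. The support function of a compact convex set $C$ and its face with outer normal $n\ne0$ are
\[
h_C(n)=\max_{x\in C}x\cdot n,\qquad F(C,n)=\{x\in C:x\cdot n=h_C(n)\}.
\]
Both are additive under Minkowski sums (see \cite{Sc}).

\subsection{Preliminaries}

The first lemma is \cite[Theorem 4.6]{BMS}. By a \emph{chord} we mean a non-empty intersection of $K$ with a line. It may be a single point or lie in $\partial K$.

\begin{lemma}\label{lm:mid}
The cap $K_{\la,\om}$ folds if and only if $z\cdot\om\le\la$ for every midpoint $z$ of a chord parallel to $\om$. Thus $\cR_K(\om)$ is the supremum of the numbers $z\cdot\om$.
\end{lemma}

\begin{proof}
The reflection preserves each line parallel to $\om$. If $x\cdot\om$ ranges over $[a,b]$ on a chord, the folding condition on its line says that $b\le\la$ or $2\la-b\ge a$. This is equivalent to $(a+b)/2\le\la$.
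\end{proof}

Hence a supporting hyperplane parallel to $\om$ is an obstacle to folding.

\begin{lemma}\label{lm:face}
If $n\neq0$ and $n\cdot\om=0$, then
\[
\cR_K(\om)\ge\min\{x\cdot\om:x\in F(K,n)\}.
\]
\end{lemma}

\begin{proof}
A chord parallel to $\om$ through a point of $F(K,n)$ is contained in $F(K,n)$. Apply Lemma \ref{lm:mid} to its midpoint.
\end{proof}

We also need the following semicontinuity property. For a fixed body it is \cite[Lemma 2.1]{BM}.

\begin{lemma}\label{lm:lsc}
If convex bodies $K_k$ converge to a convex body $K$ in the Hausdorff metric and $\om_k\to\om$, then
\[
\cR_K(\om)\le\liminf_{k\to\infty}\cR_{K_k}(\om_k).
\]
\end{lemma}

\begin{proof}
The numbers $\la_k=\cR_{K_k}(\om_k)$ are bounded, and we may assume that they converge to their lower limit $\la$. Given $x\in K_{\la,\om}$, choose $x_k\in K_k$ with $x_k\to x$. For large $k$ we have $x_k\cdot\om_k>\la_k$, so $T_{\la_k,\om_k}x_k\in K_k$. In the limit, $T_{\la,\om}x\in K$.
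\end{proof}

\subsection{A sum of antiprisms}

In the rest of this section $N\ge3$ and $0<\de<1/7$. Shifted indices such as $j+1$ and $j+2$ are read modulo $N$, while inequalities between indices refer to the usual order of $\{1,\dots,N\}$. Note that $j$, $j+1$ and $j+2$ are distinct.

Define the triangles and the antiprisms
\begin{align*}
\Delta_j&=\conv\{e_{j+1}+e_{j+2},\ e_{j+1}-e_{j+2},\ -2e_{j+1}\},\\
A_j&=\conv\bigl((e_j+\de\Delta_j)\cup(-e_j-\de\Delta_j)\bigr),
\end{align*}
and set
\[
P=A_1+\dots+A_N .
\]
This polytope is symmetric about the origin. Since $0\in\Delta_j$, the set $A_j$ contains the segment $[-e_j,e_j]$. Only $A_i$, $A_{i-1}$ and $A_{i-2}$ contribute to the $i$-th coordinate of a point of $P$, and their contributions have modulus at most $1$, $2\de$ and $\de$, respectively. Therefore
\begin{equation}\label{cube}
Q\subseteq P\subseteq(1+3\de)\,Q .
\end{equation}

To locate the faces of $P$, we use the odd functions
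\[
g_j(n)=\tfrac12\bigl[h_{\Delta_j}(n)-h_{\Delta_j}(-n)\bigr].
\]
Write $a=n_{j+1}$ and $b=n_{j+2}$. Then $2g_j(n)$ is the sum of the largest and the smallest of the numbers $a+b$, $a-b$, $-2a$. Thus
\[
2g_j(n)=\min\{|b|-a,\ 2a\}\qquad\text{if }a\ge0 .
\]
By oddness, we always have
\begin{equation}\label{gbound}
|g_j(n)|\le|n_{j+1}|,
\end{equation}
and moreover
\begin{equation}\label{gsign}
g_j(n)=\begin{cases}
\phantom{-}\frac12\operatorname{sign}a&\text{if }(|a|,|b|)=(1,2),\\[2pt]
-\frac12\operatorname{sign}a&\text{if }(|a|,|b|)=(2,1).
\end{cases}
\end{equation}
So $g_j$ takes both signs in each open quadrant of the $(a,b)$-plane. This is the reason for the choice of $\Delta_j$.

\begin{lemma}\label{lm:side}
Let $\si\in\{-1,1\}$ and suppose that $\si\,[n_i+\de g_i(n)]>0$. Then $\si x_i\ge1-3\de$ for every $x\in F(P,n)$.
\end{lemma}

\begin{proof}
The support functions of $e_i+\de\Delta_i$ and $-e_i-\de\Delta_i$ differ at $n$ by $2[n_i+\de g_i(n)]$. Hence $F(A_i,n)\subseteq\si(e_i+\de\Delta_i)$, and all points of this face have $i$-th coordinate $\si$. The other summands of $F(P,n)=\sum_jF(A_j,n)$ change that coordinate by at most $3\de$.
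\end{proof}

The next lemma is the main step. It provides a supporting hyperplane parallel to a given vector $v$ which touches $P$ only where each of the first $j$ coordinates is nearly extreme, with the sign prescribed by $v$.

\begin{lemma}\label{lm:normal}
Let $v\in\RN$ and $j\in\{1,\dots,N\}$ satisfy
\begin{equation}\label{small}
\sum_{i<j}|v_i|<\frac{\de}{4}\,|v_j| ,
\end{equation}
and choose $\si_i\in\{-1,1\}$ with $\si_iv_i=|v_i|$ for all $i$. Then there is $n\neq0$ such that $n\cdot v=0$ and
\[
\si_ix_i\ge1-3\de\qquad\text{for all }x\in F(P,n)\text{ and all }i\le j .
\]
\end{lemma}

\begin{proof}
Normalize $|v_j|=1$ and put
\[
s=\sum_{i<j}|v_i|<\frac{\de}{4},\qquad S=\sum_{i>j}|v_i| .
\]
By Lemma \ref{lm:side}, it is enough to find $n$ orthogonal to $v$ with
\begin{equation}\label{goal}
\si_i\,[n_i+\de g_i(n)]>0\qquad\text{for }i\le j .
\end{equation}

\emph{Case $S\ge1$.} Take
\[
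n_i=\si_i\quad(i\le j),\qquad n_i=-\frac{1+s}{S}\,\si_i\quad(i>j).
\]
Then $n\cdot v=0$ and all the coordinates of $n$ have modulus at most $2$. By \eqref{gbound}, the left-hand side of \eqref{goal} is at least $1-2\de>0$.

\emph{Case $S<1$.} For numbers $a_i\in\{1,2\}$, $i\ne j$, take
\[
n_i=\si_ia_i\quad(i<j),\qquad n_i=-\si_ia_i\quad(i>j).
\]
The value $g_j(n)$ does not depend on $n_j$. Whatever the signs of $n_{j+1}$ and $n_{j+2}$ are, \eqref{gsign} lets us choose $a_{j+1}$ and $a_{j+2}$ so that $\si_jg_j(n)=1/2$. Let the other $a_i$ be $1$, and complete the definition of $n$ by
\[
n_j=\si_jt,\qquad t=\sum_{i>j}a_i|v_i|-\sum_{i<j}a_i|v_i| .
\]
Then $n\cdot v=0$ and $-2s\le t\le2$. Again all the coordinates of $n$ have modulus at most $2$, so \eqref{goal} holds for $i<j$ as in the first case. For $i=j$ we have
\[
\si_j\,[n_j+\de g_j(n)]=t+\frac{\de}{2}\ge\frac{\de}{2}-2s>0. \qedhere
\]
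\end{proof}

\subsection{The volume of the heart}

We now rescale the axes so that Lemma \ref{lm:normal} applies to every direction, with an index $j$ beyond which the coordinates hardly matter. Set
\begin{equation}\label{Kdelta}
\ep=\frac{\de}{8},\qquad D=\operatorname{diag}(1,\ep,\dots,\ep^{N-1}),\qquad K^\de=DP .
\end{equation}

\begin{theorem}\label{th:main}
Let $N\ge3$.

(i) For $0<\de<1/7$, the origin-symmetric polytope $K^\de$ satisfies
\[
\cR_{K^\de}(\om)\ge(1-7\de)\,h_{K^\de}(\om)\qquad\text{for every }\om\in\Sph .
\]

(ii) For every $\eta\in(0,1)$ there is an origin-symmetric convex body $K$, with $C^\infty$ boundary of positive Gauss curvature, such that $\cR_K\ge(1-\eta)h_K$ on $\Sph$. In particular, \eqref{inclusion} holds.
\end{theorem}

\begin{proof}
(i) Fix $\om$, let $j$ be an index for which $|\om_j|$ is largest, and put
\[
v=D^{-1}\om,\qquad \xi=D\om .
\]
We have $|v_i|\le\ep^{j-i}|v_j|$ for $i<j$, and $|\xi_i|\le\ep^{i-j}|\xi_j|$ for $i>j$. Since $\ep/(1-\ep)<\de/4$, condition \eqref{small} holds, and also
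\begin{equation}\label{tail}
\sum_{i>j}|\xi_i|\le\frac{\de}{4}\,\|\xi\|_1,\qquad\text{where }\|\xi\|_1=\sum_{i=1}^N|\xi_i| .
\end{equation}

Let $n$ be given by Lemma \ref{lm:normal}. The vector $D^{-1}n$ is orthogonal to $\om$, because $D^{-1}n\cdot\om=n\cdot v$. Moreover $F(K^\de,D^{-1}n)=D\,F(P,n)$. Thus Lemma \ref{lm:face} gives
\[
\cR_{K^\de}(\om)\ge\min\{x\cdot\xi:x\in F(P,n)\}.
\]
Corresponding coordinates of $\xi$ and $v$ have the same sign. So, for $x\in F(P,n)$, Lemma \ref{lm:normal}, \eqref{cube} and \eqref{tail} yield
\begin{align*}
x\cdot\xi&\ge(1-3\de)\sum_{i\le j}|\xi_i|-(1+3\de)\sum_{i>j}|\xi_i|\\
&=(1-3\de)\|\xi\|_1-2\sum_{i>j}|\xi_i|\ \ge\ (1-4\de)\|\xi\|_1 .
\end{align*}
On the other hand, $h_{K^\de}(\om)=h_P(\xi)\le(1+3\de)\|\xi\|_1$ by \eqref{cube}. The claim follows, since $(1-7\de)(1+3\de)\le1-4\de$.

(ii) Take $\de=\eta/8$, and let $K_k\to K^\de$ be origin-symmetric bodies with $C^\infty$ boundary of positive curvature (see \cite[Section 3.4]{Sc}). If none of them had the required property, there would be unit vectors $\om_k$ with $\cR_{K_k}(\om_k)<(1-\eta)h_{K_k}(\om_k)$. By Lemma \ref{lm:lsc}, a limit point $\om$ of this sequence would satisfy $\cR_{K^\de}(\om)\le(1-8\de)h_{K^\de}(\om)$, contrary to (i).

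Finally, if $x\in(1-\eta)K$, then $x\cdot\om\le(1-\eta)h_K(\om)\le\cR_K(\om)$ for all $\om$. This is \eqref{inclusion}.
\end{proof}

We can now prove \eqref{values}.

\begin{corollary}\label{co:values}
If $N\ge3$, then $\gamma_N=1$ and $\varphi(N)=0$. Both values are unchanged if one admits only centrally symmetric polytopes, or only centrally symmetric smooth bodies of positive curvature.
\end{corollary}

\begin{proof}
Each of these classes contains a body $K=-K$ with $\cR_K\ge(1-\eta)h_K$. For this body $|\core(K)|\ge(1-\eta)^N|K|$. If a cap $C$ of $K$ folds, then $C$, $-C$ and $(1-\eta)K$ are disjoint subsets of $K$, so $\fold(K)\le1-(1-\eta)^N$. Let $\eta\to0$.
\end{proof}

\begin{remark}
In these examples the hot spot never leaves the origin, because it is unique and $K=-K$. Reflections in hyperplanes thus fail to exclude almost all of $K$, although the hot spot occupies a single position.
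\end{remark}

\section{Upper bounds for the volume}\label{sec:upper}

Here $r_K$, $w_K$ and $d_K$ denote the inradius, the minimal width and the diameter of $K$.

\subsection{Non-existence of an optimal body}

The bodies $K^\de$ collapse as $\de\to0$. The following estimate shows that, for $N\ge3$, every maximizing sequence for \eqref{problem} must do so.

\begin{proposition}\label{pr:ecc}
Every convex body $K\subset\RN$ satisfies
\[
\frac{|\core(K)|}{|K|}\le1-\left(\frac{r_K}{2d_K}\right)^{2N}.
\]
In particular, the supremum in \eqref{problem} is not attained if $N\ge3$.
\end{proposition}

\begin{proof}
Place the origin at the center of an inscribed ball of radius $r=r_K$. Let $x_0=\rho\,\om$, with $\om\in\Sph$, be a point of $K$ farthest from the origin, so that $r\le\rho\le d_K$.

Let $x\cdot\om$ range over $[a,b]$ on a chord parallel to $\om$. If the line of the chord is within distance $r$ of the origin, then $a\le0$ and $b\le\rho$. Otherwise $b\le\sqrt{\rho^2-r^2}$. By Lemma \ref{lm:mid},
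\[
\cR_K(\om)\le\max\left\{\frac{\rho}{2},\sqrt{\rho^2-r^2}\right\}\le\rho-\frac{r^2}{2\rho}.
\]
Put $t=r^2/(4\rho^2)$. The set $x_0+t(K-x_0)$ is contained in $K$, and at its interior points $x\cdot\om>\rho-2\rho t\ge\cR_K(\om)$. Hence $|K\setminus\core(K)|\ge t^N|K|$.
\end{proof}

\begin{remark}
A power of $r_K/d_K$ is the right kind of remainder, although we do not claim that the exponent is optimal. By \eqref{cube} and \eqref{Kdelta}, the body $K=K^\de$ has $r_K\ge\ep^{N-1}$ and $d_K\le3$. Therefore
\[
1-\frac{|\core(K)|}{|K|}\le7N\de\le56N\left(\frac{3r_K}{d_K}\right)^{1/(N-1)}.
\]
\end{remark}

\subsection{The planar case}

A \emph{double normal} of $K\subset\mathbb{R}^2$ is a chord such that the perpendicular lines through its endpoints support $K$. It is classical that there is one of length $d_K$ and one of length $w_K$. Each double normal confines the heart to a strip of half the corresponding width of $K$. A bound of this type for domains with an axis of symmetry appears in \cite{HLWX}.

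\begin{proposition}\label{pr:plane}
Every convex body $K\subset\mathbb{R}^2$ satisfies $|\core(K)|\le\frac34|K|$. If $w_K<d_K$, then also
\begin{equation}\label{thin}
\frac{|\core(K)|}{|K|}\le\frac{1}{2\sqrt{1-(w_K/d_K)^2}}\,.
\end{equation}
\end{proposition}

\begin{proof}
Place the origin on a double normal and let $\om$ be a unit vector orthogonal to it. Every chord parallel to $\om$ meets the double normal. By Lemma \ref{lm:mid}, $\cR_K(\pm\om)\le h_K(\pm\om)/2$, that is,
\begin{equation}\label{strip}
\core(K)\subseteq\left\{x:-\tfrac12h_K(-\om)\le x\cdot\om\le\tfrac12h_K(\om)\right\}.
\end{equation}
The homothety of ratio $1/2$ centered at a point of $F(K,\om)$ maps $K\cap\{x\cdot\om>0\}$ into the part of $K$ above this strip. The same holds on the other side. So at least a quarter of the area of $K$ lies outside the strip.

For \eqref{thin}, take double normals of lengths $d_K$ and $w_K$, and let $\psi\in[0,\pi/2]$ be the angle between them. Projecting the first onto the direction of the second gives $d_K\cos\psi\le w_K$. Let $\ell$ be the width of $K$ in the direction orthogonal to the first, so that $|K|\ge d_K\ell/2$. The two strips \eqref{strip} have widths $\ell/2$ and at most $d_K/2$. Their intersection therefore has area at most
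\[
\frac{d_K\,\ell}{4\sin\psi}\le\frac{|K|}{2\sin\psi}. \qedhere
\]
\end{proof}

Together with the triangles of \cite{BM}, this gives $3/8\le\gamma_2\le3/4$.

\section{The dimension of the heart}\label{sec:dim}

In this section $N\ge2$, and the center of mass of $K$ is the origin. All hyperplanes of symmetry of $K$ pass through it, and their unit normals form the closed set
\[
Z=\{\theta\in\Sph:T_{0,\theta}(K)=K\}.
\]
If $Z$ is empty, we agree that $\dist(\om,Z)=1$.

\subsection{The growth of the maximal folding function}

We start from an identity used in \cite[Proposition 4.1]{BMS} and \cite[Proposition 2.3]{BM}. The symbol $\triangle$ denotes the symmetric difference.

\begin{lemma}\label{lm:mass}
If $\la=\cR_K(\om)$, then
\begin{equation}\label{mass}
\int_{K\triangle T_{\la,\om}(K)}|x\cdot\om-\la|\,dx=2\la\,|K| .
\end{equation}
In particular $\cR_K\ge0$, and $\cR_K$ vanishes exactly on $Z$.
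\end{lemma}

\begin{proof}
The function $f=\mathbf 1_{T_{\la,\om}(K)}-\mathbf 1_K$ is non-negative on $\{x\cdot\om>\la\}$ and changes sign under $T_{\la,\om}$. Hence the integral in \eqref{mass} equals
\[
\int_{\RN}f(x)\,(x\cdot\om-\la)\,dx=-2\int_K(x\cdot\om-\la)\,dx=2\la|K| .
\]
Thus $\la\ge0$, and $\la=0$ implies $\om\in Z$. Conversely, the cap $K_{0,\om}$ folds when $\om\in Z$.
\end{proof}

Knowing the zeros of $\cR_K$ is not enough to find the dimension of the heart. If $\cR_K$ grew slower than linearly away from $Z$, the nearby folds could flatten $\core(K)$ in further directions. We show that this cannot happen.

\begin{theorem}\label{th:growth}
There is a constant $c>0$, depending on $K$, such that
\[
\cR_K(\om)\ge c\,\dist(\om,Z)\qquad\text{for every }\om\in\Sph .
\]
\end{theorem}

\begin{proof}
Suppose not. Then there are unit vectors $\om_k$ such that
\[
d_k=\dist(\om_k,Z)>0,\qquad \la_k=\cR_K(\om_k)=o(d_k).
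\]
We may assume that $\om_k\to\theta$. By Lemmas \ref{lm:lsc} and \ref{lm:mass} we have $\theta\in Z$. So $Z$ is not empty and $d_k\to0$.

Let $\theta_k\in Z$ be a point nearest to $\om_k$, and write
\[
\om_k=\cos\alpha_k\,\theta_k+\sin\alpha_k\,\tau_k,
\]
where $\tau_k$ is a unit vector orthogonal to $\theta_k$ and $\alpha_k>0$ is the angle between $\om_k$ and $\theta_k$. Then $\theta_k\to\theta$ and $\alpha_k/d_k\to1$. Along a subsequence, the skew-symmetric maps
\[
J_kx=(x\cdot\theta_k)\,\tau_k-(x\cdot\tau_k)\,\theta_k
\]
converge to a skew-symmetric map $J$. We claim that
\begin{equation}\label{invariance}
e^{tJ}(K)=K\qquad\text{for every }t\in\mathbb{R}.
\end{equation}

Consider the isometries $G_k=T_{\la_k,\om_k}\circ T_{0,\theta_k}$. Since $\theta_k\in Z$, we have $G_k(K)=T_{\la_k,\om_k}(K)$. Also, $T_{0,\om_k}\circ T_{0,\theta_k}$ is the rotation by the angle $2\alpha_k$ in the plane of $\theta_k$ and $\tau_k$. Therefore, uniformly on $K$,
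\begin{equation}\label{expansion}
G_kx=e^{2\alpha_kJ_k}x+2\la_k\om_k=x+2\alpha_k\,Jx+o(\alpha_k).
\end{equation}

Let $\phi$ be a $C^1$ function with compact support in $\RN\setminus\theta^\perp$. For large $k$, the function $|x\cdot\om_k-\la_k|$ is bounded below on that support by a fixed positive number. Thus \eqref{mass} gives
\[
\left|\int_K[\phi(G_kx)-\phi(x)]\,dx\right|\le\int_{K\triangle G_k(K)}|\phi|\,dx=O(\la_k)=o(\alpha_k).
\]
Divide by $2\alpha_k$ and let $k\to\infty$. Since the field $Jx$ has zero divergence, \eqref{expansion} yields
\begin{equation}\label{weak}
0=\int_KJx\cdot\nabla\phi\,dx=\int_{\partial K}\phi\,(Jx\cdot\nu)\,d\mathcal H^{N-1},
\end{equation}
where $\nu$ is the outer unit normal. Hence $Jx\cdot\nu=0$ almost everywhere on $\partial K\setminus\theta^\perp$.

The hyperplane $\theta^\perp$ passes through an interior point of $K$, so $\partial K\cap\theta^\perp$ is $\mathcal H^{N-1}$-negligible. It follows that \eqref{weak} holds for every $\phi\in C^1(\RN)$. Applying it to $\phi\circ e^{tJ}$, we find that $\int_K\phi(e^{tJ}x)\,dx$ does not depend on $t$. This proves \eqref{invariance}.

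A rotation that preserves $K$ also preserves $Z$, so $e^{\alpha_kJ}\theta_k\in Z$. Since $\om_k=e^{\alpha_kJ_k}\theta_k$ and $J_k\to J$, we obtain
\[
d_k\le\bigl|e^{\alpha_kJ_k}\theta_k-e^{\alpha_kJ}\theta_k\bigr|=o(\alpha_k).
\]
This contradicts $\alpha_k/d_k\to1$.
\end{proof}

\subsection{The heart and the mirror symmetries}

The conjecture of \cite{BM} now follows.

\begin{theorem}\label{th:dim}
Every convex body $K\subset\RN$ satisfies \eqref{affine}, and its center of mass lies in the relative interior of $\core(K)$.

In particular, the codimension of $\core(K)$ equals the largest number of hyperplanes of symmetry of $K$ with linearly independent normals.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{affine} is the subspace
\[
E=\{x\in\RN:x\cdot\theta=0\ \text{ for all }\theta\in Z\}.
\]
Since $\cR_K(\pm\theta)=0$ for $\theta\in Z$, we have $\core(K)\subseteq E$.

Conversely, let $x\in E\cap K$ satisfy $|x|\le c$, with $c$ as in Theorem \ref{th:growth}. We have $x\cdot\om=x\cdot(\om-\theta)$ for every $\theta\in Z$, so
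\[
x\cdot\om\le|x|\,\dist(\om,Z)\le\cR_K(\om)\qquad\text{for every }\om\in\Sph .
\]
By our convention, this also holds when $Z$ is empty. Thus $\core(K)$ contains a neighborhood of the origin in $E$. Finally, the codimension of $E$ is the dimension of the linear span of $Z$.
\end{proof}

\begin{remark}
If the heart is a single point, the hot spot cannot move. By Theorem \ref{th:dim}, this criterion applies exactly to the bodies with $N$ independent mirror symmetries, which are those already covered by \cite[Proposition 4.1]{BMS}.
\end{remark}

\end{document}
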